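# A short proof of the optimal area bound for visibility representations of outer-1-plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, Liotta, Lynch and Montecchiani proved that every $n$-vertex outer-1-plane graph has an embedding-preserving rectangle visibility representation of area $O(n^{3/2})$, and that this is optimal in the worst case. We give a short, self-contained proof. The upper bound follows from one greedy construction of linear height and two ways of gluing drawings.

## 1. Introduction

An *outer-1-plane graph* is a simple graph drawn so that every vertex is on the outer face and every edge is crossed at most once. As usual, drawings are *simple*: adjacent edges do not cross, and two edges cross at most once.

A *visibility representation* assigns disjoint axis-parallel boxes, possibly degenerate, to the vertices. Each edge is a horizontal or vertical segment that joins the boxes of its ends and meets no other box. Edges may cross but not overlap. Contracting the boxes to points gives a simple drawing. The representation is *embedding-preserving* if this drawing has the prescribed embedding, including its crossings and outer face. When all coordinates are integers, the *height* and *width* are the numbers of grid rows and columns used, and the *area* is their product.

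**Theorem.**

1. Every $n$-vertex outer-1-plane graph has an embedding-preserving visibility representation of width at most $5n$ and height at most $7\sqrt n+13$.
2. For every $n\ge144$ there is an $n$-vertex outer-1-plane tree all of whose embedding-preserving visibility representations have area at least $n^{3/2}/96$.

### Previous work

The tight bound $\Theta(n^{3/2})$ is the main theorem of Biedl, Liotta, Lynch and Montecchiani [1]. I know of no other proof. Earlier work characterized the 1-plane graphs that have such representations [5], and obtained area $O(n\log n)$ for outer-1-plane graphs when two bends per edge are allowed [4].

The upper bound in [1] starts from a path lemma, due to Chan [3] for binary trees and extended to all ordered trees in [2]. The lemma gives a root-to-leaf path in an $N$-node tree whose largest left and right subtrees have sizes satisfying $\alpha^{0.48}+\beta^{0.48}\le(1-\delta)N^{0.48}$, for a constant $\delta>0$. The proof then

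- draws the faces along this path on five rows, with recursive drawings above and below;
- joins this drawing to a stack of "caps";
- decomposes and draws separately two subgraphs that do not fit at the joint;
- chooses the number of caps by averaging, so that the joint has low degree.

### What is new

The contribution is a simpler proof of the upper bound, which uses neither the path lemma nor these four steps. We remove two layers of faces at the root edge and distinguish two cases.

- If every remaining part is smaller by at least about $\sqrt n$ vertices, we hang the parts below the two layers. This costs 12 rows.
- Otherwise one part contains all but $O(\sqrt n)$ vertices. We draw everything else greedily and put the large part *beside* it, upside down. This adds no rows to the drawing of the large part.

The second step (Lemma 3) is the new idea. Recursive drawings are never stacked on one another, so nothing has to be balanced.

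The caps, and the trade-off between descending and using tall boxes, come from [1]. The greedy construction extends the quadratic-area bar construction of [1]. Raising a top bar, as in Lemma 2, is a standard device (see [4]). The lower bound is the argument of [1], trimmed so that it applies to a tree. No outside result is used beyond elementary plane topology.

## 2. Preliminaries

A *dissection* is a convex polygon cut by noncrossing *chords* into *cells*, each of which is a triangle or a *kite*. A kite is a quadrilateral together with its two diagonals; the diagonals are not called chords. The sides of the polygon are *boundary edges*. We write $|G|$ for the number of vertices.

### Reduction to dissections

This step is standard (compare [6]). Consider a simple drawing in a disc with all vertices on the boundary circle. Two edges cross exactly when their ends alternate on the circle. Around a vertex or a crossing, the edges appear in the order of the ends to which they lead. Hence:

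> $(*)$ If each edge alternates with at most one other edge, the cyclic order of the vertices determines the embedding.

Take an outer-1-plane graph with $n\ge3$ vertices; smaller graphs are trivial. Join a point of the outer face to all vertices by noncrossing arcs in that face. Thickening this star and taking its complement on the sphere gives a disc as above. By $(*)$ we may assume that the vertices are in convex position and the edges are straight.

Add straight edges that cross no existing edge for as long as possible. If $ac$ crosses $bd$, then any edge crossing a side of the quadrilateral $abcd$ would also cross $ac$ or $bd$, which is impossible. So the four sides are present and uncrossed, and we have a kite. By maximality, all other regions cut out by uncrossed edges are triangles. Added edges can be deleted from the final representation, so it suffices to draw dissections.

Call a visibility representation of a dissection *faithful* if, after contracting the boxes, the boundary cycle is uncrossed and bounds the outer face. By $(*)$, a faithful representation or its mirror image is embedding-preserving. Gluing two faithful representations along a boundary edge, each outside the other, gives a faithful representation.

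### Coordinates

Rows are integers, numbered **downward**. Until the end, $x$-coordinates are real, and we freely *rescale* them by increasing homeomorphisms of the $x$-axis. A *bar* is a box contained in one row.

Every dissection will have a boundary edge $st$ as its *root*. An **$h$-drawing** for $(s,t)$ is a faithful representation within rows $0,\dots,h$ such that:

- $s$ is a bar in row 0, and all its edges are vertical;
- $t$ is a bar in row 1;
- the edge $st$ joins the left ends of these bars, and the rest of the drawing lies strictly to its right.

Other vertices may also use row 0. Let $h(G)$ be the least $h$ such that $G$ has $h$-drawings for both $(s,t)$ and $(t,s)$.

## 3. The greedy construction

A *step* is a vertical edge from an end of a bar $v$ up to a bar $u$, such that $u$ continues beyond this end of $v$, and some thin vertical strip immediately beyond the edge is empty below $u$.

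**Lemma 1.** Let $G$ be a dissection with root $st$.

**(a)** $G$ has a $|G|$-drawing in which all vertices are bars, the boundary edges other than $st$ are steps with distinct $x$-coordinates, only $s$ uses row 0, and every cell containing $s$ or $t$ lies in rows $0,\dots,4$.

**(b)** Let $uv$ be a boundary edge disjoint from $st$. Then $G$ has a $|G|$-drawing in which row $|G|$ meets exactly the boxes $u$ and $v$, and the edge $uv$ is horizontal with nothing below it. The left-to-right order of these two boxes is their order on the boundary path from $t$ to $s$, and both lie strictly inside the $x$-range of the drawing.

*Proof.* In (b), call $u$ and $v$ *walls*. In (a) there are no walls. We give each vertex $w$ an $x$-range and a top row $\rho(w)$. A wall extends from its top row down to row $|G|$, and every other vertex is a bar. "Higher" and "lower" refer to $\rho$.

Start with $s=[0,2]$ in row 0, $t=[0,1]$ in row 1, and a vertical edge at $x=1$. Add the cells one at a time, moving away from the root. The *front* is the boundary path from $t$ to $s$ of the part drawn so far. It is the edge $ts$ at the start and avoids that edge afterwards.

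**Invariant.** The lower contour of the drawing, below which the plane is empty, follows the front from left to right. It runs along the bottom of each front vertex for an $x$-interval of positive length, the *window* of that vertex. Consecutive front vertices have different top rows, and are joined as follows.

- **(V)** If the higher one is a bar, the edge is vertical. It starts at an end of the top side of the lower one, where the two windows meet.
- **(H)** If the higher one is a wall, the edge is horizontal. It lies in the top row of the lower one and spans the gap between the two windows.

Suppose the next cell is attached to the front edge $pq$. Its ends are not both walls, because no cell lies beyond $uv$. So we can name them such that **$p$ is a bar, and $q$ is either a wall or a bar lower than $p$**. By mirror symmetry, assume that $q$ precedes $p$ on the front. Rescale so that $0$ is interior to the window of $q$ and $[1,6]$ is interior to the window of $p$. Put $m=\max\{\rho(p),\rho(q)\}$ and

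$$
(\lambda,r)=\begin{cases}(0,\,m)&\text{if $q$ is a bar,}\\ (1,\,m+1)&\text{if $q$ is a wall.}\end{cases}
$$

*Kite $q,b,a,p$.* Give $a$ the range $[4,6]$ and top row $r$. Give $b$ top row $r+1$, and the range $[\lambda,5]$ if $a$ is a bar or $[\lambda,3]$ if $a$ is a wall. Draw the diagonal $qa$ horizontally in row $r$ and the diagonal $pb$ vertically at $x=2$.

```
x =     0   1   2   3   4   5   6

      pppppppppppppppppppppppppppppp
          |     |               |
    qqqqqqq-----+-------aaaaaaaaa        q is a bar
        |       |           |
        bbbbbbbbbbbbbbbbbbbbb


      pppppppppppppppppppppppppppppp
          |     |               |
      qqqqq     |               |
      qqqqq-----+-------aaaaaaaaa        q is a wall
      qqqqq     |           |
      qqqqq-bbbbbbbbbbbbbbbbb
      qqqqq
```

*Triangle $q,b,p$.* Give $b$ the range $[\lambda,2]$ and top row $m+1$. There is one exception: in (a), if $\rho(q)=\rho(p)+2$, we instead prolong $q$ to $x=2$ and put $b=[1,3]$ in the row between $p$ and $q$.

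In every case, draw the new front edges by rules (V) and (H). Everything new lies in the empty region under the old contour, and the only new crossing is that of the two diagonals. The contour now follows $q,b,a,p$ or $q,b,p$ in place of $q,p$. So the invariant holds and the representation is faithful.

Each new vertex increases the largest top row by at most one. Hence all top rows are at most $|G|-1$, and only walls reach row $|G|$. All new vertices lie below row 0 and strictly inside the $x$-range of $s$. The vertex $s$ only ever plays the role of $p$, so its edges are vertical. Nothing is drawn between $s$ and $t$ to the left of the edge $st$, so at the end we slide this edge to their left ends. This gives a $|G|$-drawing, and the invariant gives (b).

In (a), all front edges are steps by (V). The ends of a front edge are always one or two rows apart. Indeed, a kite replaces a difference $g$ by differences $1,1,g$, and a triangle replaces $1$ by $1,2$ or replaces $2$ by $1,1$. So each cell lies in rows $\rho(p),\dots,\rho(p)+3$. If it contains $s$ or $t$, then $\rho(p)\le1$. ∎

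## 4. Two ways to glue

For a chord $e$ of $G$, let $G_e$ be the dissection on the side of $e$ away from the root, with root $e$. The *cap* of $G$ is the dissection formed by the cells that contain $s$ or $t$. A *child* of $G$ is a chord of $G$ on the boundary of the cap. A child is vertex-disjoint from $st$, since otherwise the cell beyond it would belong to the cap. A *grandchild* of $G$ is a child of $G_e$, for some child $e$ of $G$. A maximum over an empty set is taken to be 1.

**Lemma 2 (gluing below).** $h(G)\le 6+\max_e h(G_e)$, where $e$ ranges over the children of $G$.

*Proof.* Let $h$ be the maximum, and fix either order $(s,t)$ of the root. Draw the cap by Lemma 1(a), and move rows $0,1,2,3,4$ to rows $0,1,3,5,7$. Every child $e=uv$ is now a step whose higher end $u$ is at least two rows above $v$. Choose pairwise disjoint thin empty strips beside these steps.

Take an $h$-drawing of $G_e$ for $(u,v)$. Squeeze it into the strip of $e$, mirrored if necessary, so that its root edge lies on the step and its bar $v$ prolongs the bar $v$ of the cap. It lies strictly below the cap's bar $u$. Raise its own copy of $u$ into that bar, lengthening the edges of this copy. This is possible because the copy is in the top row of its drawing and has only vertical edges.

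The two copies of $e$ now coincide, so we have glued $G_e$ to the cap. Doing this for all children gives an $(h+6)$-drawing of $G$. ∎

**Lemma 3 (gluing beside).** For every grandchild $f$ of $G$,

$$h(G)\le\max\{\,h(G_f),\ |G|-|G_f|+4\,\}.$$

*Proof.* Let $h$ be the right-hand side, and fix either order $(s,t)$ of the root. Let $f=wz$ be a child of $G_e$, where $e=uv$ is a child of $G$. Name the ends so that $t,v,z,w,u,s$ occur in this order on the boundary.

The chords $e$ and $f$ cut $G$ into three dissections: $A$ between $st$ and $e$, then $B$ between $e$ and $f$, and finally $G_f$. We have

$$|A|+|B|=|G|-|G_f|+4\le h.$$

Since $e$ is disjoint from both $st$ and $f$, we can apply Lemma 1(b) twice, each time with walls $u$ and $v$.

- Draw $A$ with root $(s,t)$ in rows $0,\dots,|A|$. Its walls point down, with $v$ to the left of $u$.
- Draw $B$ with root $(z,w)$, that is, *from its far end*. Here $u$ is to the left of $v$. Rotate this drawing by $180^\circ$ and place it in rows $h-|B|,\dots,h$. Its walls now point up, with $v$ to the left of $u$. The bar $z$ is in row $h$, the bar $w$ is in row $h-1$, and the edge $f$ is rightmost.

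Rescale the drawing of $B$ so that its walls have the same $x$-ranges as those of $A$, its left end is to the right of $st$, and $f$ is to the right of all of $A$. Since $|A|\le h-|B|$, the two drawings can meet only in their walls.

Join the two copies of $v$ into one tall box, and do the same for $u$. The two copies of the edge $uv$ bound an empty rectangle, and we delete one of them. This glues $A$ to $B$.

```
row 0     sssssssssssssssssssssssss        +---------+
          |   .....................        |         |
row 1     tttt......... A .........        |         |
              .....vvv-----uuu.....        |   G_f   |
                   vvv     uuu             | upside  |
                   vvv     uuu             |  down   |
              .....vvv     uuu.....        |         |
row h-1       ......... B .........wwwwwwwwwww       |
              .....................        |         |
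row h         zzzzzzzzzzzzzzzzzzzzzzzzzzzzzzzzzz-----+
```

Finally, take an $h$-drawing of $G_f$ for $(z,w)$, and turn it upside down by sending row $i$ to row $h-i$. Its leftmost edge is $f$, with $z$ in row $h$ and $w$ in row $h-1$. Place it to the right of everything else so that the two copies of $f$ coincide. The two copies of $z$ merge into one bar, as do those of $w$. The result is an $h$-drawing of $G$. ∎

## 5. The upper bound

Fix a real number $d\ge1$. We show by induction on $|G|$ that every rooted dissection satisfies

$$h(G)\le d+12+\frac{12\,|G|}{d}.\tag{1}$$

If some grandchild $f$ has $|G_f|>|G|-d$, then Lemma 3 gives $h(G)\le\max\{h(G_f),\,d+4\}$, and (1) follows by induction.

Otherwise every grandchild $f$ has $|G_f|\le|G|-d$. Applying Lemma 2 twice gives $h(G)\le12+\max_f h(G_f)$. If there is no grandchild, this bound is $13\le d+12$. If there is one, induction gives

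$$h(G)\le 12+d+12+\frac{12(|G|-d)}{d}=d+12+\frac{12\,|G|}{d}.$$

This proves (1).

For $|G|=n$, take $d=\sqrt{12n}$. The drawing uses at most $h(G)+1\le4\sqrt{3n}+13\le7\sqrt n+13$ rows.

A dissection has fewer than $3n$ edges, since deleting one diagonal from each of its fewer than $n$ kites leaves a triangulated polygon. So the vertical box sides and vertical edges use at most $5n$ distinct $x$-coordinates. Rescale these to consecutive integers. This proves part 1 of the Theorem. ∎

## 6. The lower bound

Let $k=\lfloor\sqrt n/6\rfloor\ge2$. Draw a path $v_0,\dots,v_k$ from left to right, with edges $e_i=v_{i-1}v_i$. At each $v_i$, attach pendant edges $a_i^1,\dots,a_i^k$ above the path and $b_i^1,\dots,b_i^k$ below it, numbered from left to right. For $1\le i\le k$, let $a_{i-1}^k$ cross $a_i^1$ and let $b_{i-1}^k$ cross $b_i^1$. For $i<k$, the edges

$$a_i^1,\dots,a_i^k,\ e_{i+1},\ b_i^k,\dots,b_i^1$$

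are consecutive around $v_i$. Call them the *block* of $v_i$.

Take five copies of this drawing in disjoint wedges with a common vertex $v_0$. Together they have $10k^2+15k+1\le18k^2\le n/2$ vertices. Add pendant edges at $v_0$, between two of the wedges, until there are $n$ vertices. The result is an outer-1-plane tree with $\deg v_0\ge n/2$.

Consider an embedding-preserving visibility representation of width $W$ and height $H$. After a rotation, $W\ge H$. A horizontal side of a box carries at most $W$ edges, and a vertical side at most $H$. So $n/2\le\deg v_0\le4W$, that is, $W\ge n/8$. It remains to show $H\ge k$, for then $WH\ge nk/8\ge n^{3/2}/96$.

Suppose that $H<k$. Thicken the boxes slightly so that no edge ends at a corner. The box of $v_0$ has four corners and five blocks, so some block lies on a single side. It has more than $H$ edges, so this side is horizontal, say the bottom. In the copy that contains this block, we claim for $0\le i<k$:

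> The edges $a_i^k,\ e_{i+1},\ b_i^k$ leave the bottom side of $v_i$, with $e_{i+1}$ in the middle.

This holds for $i=0$. Suppose it holds for $i-1$. Then $e_i$ enters the top of $v_i$. The edges $a_i^1$ and $b_i^1$ cross vertical edges on opposite sides of $e_i$. So they are horizontal, and they leave opposite vertical sides of $v_i$. The block of $v_i$ runs from one to the other without passing $e_i$. It therefore goes down one vertical side, along the bottom, and up the other vertical side. Each vertical side carries fewer than $k$ edges, so the three middle edges of the block are on the bottom. This proves the claim.

Thus each of $v_1,\dots,v_k$ lies strictly below its predecessor, which contradicts $H<k$. This proves part 2 of the Theorem. ∎
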